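\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setenumerate[1]{label={\textup{(\arabic*)}}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\m}{\mathrm{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\title[Convolution operators with closed range]{Convolution operators with closed range on compact groups}
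\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Glicksberg's problem, Host--Parreau theorem, convolution operator, closed range, measure algebra, compact group, complemented subspace}
\subjclass[2020]{Primary 43A10; Secondary 43A05, 43A22, 22C05, 46B03, 47A35}

\begin{document}

\begin{abstract}
Let $G$ be a compact group and let $\mu$ be a bounded measure on $G$. For abelian $G$, Host and Parreau solved a problem of Glicksberg by proving that $\mu*L_1(G)$ is closed exactly when $\mu$ is the convolution of an idempotent and an invertible measure. We show that their theorem fails on every nonabelian compact group that is not totally disconnected. It also fails on every infinite nonabelian profinite group outside a narrow class of groups that are just infinite modulo their centre. In all these cases some range $\mu*L_1(G)$ is closed and uncomplemented, and $\mu$ can be a probability measure if $G$ is connected.

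The source of this failure is commutative. On every nondiscrete locally compact abelian group we construct probability measures $\nu$ and $\omega$ such that $\norm{f}_1\le 2\norm{f-\nu*f}_1+\norm{\omega*f}_1$ for all integrable $f$, although $\delta_0-\nu$ and $\omega$ generate a proper ideal of the measure algebra. This also gives a short proof of Bourgain's theorem that $L_1$ contains an uncomplemented copy of itself.
\end{abstract}

\maketitle

\section{Introduction}

A bounded measure $\mu$ on a locally compact group $G$ acts on $L_1(G)$ through the operator $\lambda_1(\mu)f=\mu*f$. Uniform ergodicity of such operators is a question about closed ranges. By Lin's theorem \cite{Lin}, if the convolution powers of $\mu$ are bounded, then their Ces\`aro means converge in norm if and only if $(\delta_e-\mu)*L_1(G)$ is closed. The general problem of deciding when a convolution operator on $L_1(G)$ has closed range goes back to Glicksberg \cite{Gli}. For abelian groups it has the following solution.

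\begin{theorem}[Host and Parreau \cite{HP}]\label{HP}
Let $G$ be a locally compact abelian group and let $\mu\in M(G)$. The following are equivalent:
\begin{enumerate}
\item $\mu*L_1(G)$ is closed.
\item $\mu=\theta*\kappa$, where $\theta\in M(G)$ is idempotent and $\kappa\in M(G)$ is invertible.
\end{enumerate}
\end{theorem}

Mustafayev and Topal \cite{MT} applied this theorem to uniform ergodicity. Galindo, Jord\'a and Rodr\'iguez-Arenas \cite{GJR} then treated probability measures $\mu$ on arbitrary groups. They proved that $(\delta_e-\mu)*L_1(G)$ is closed precisely when the support of $\mu$ generates a compact subgroup on which $\mu$ is spread-out. In that situation $\delta_e-\mu$ does factor as in Theorem \ref{HP}, whether or not the group is abelian. One is thus led to ask if Theorem \ref{HP} itself holds on compact groups.

Extensions of Theorem \ref{HP} to multipliers of Banach algebras have been studied, see \cite{AL,Ulg}, but on a nonabelian group that framework concerns central measures. On the free group, an example of Willis (see \cite{Choi}) provides an injective convolution operator whose range is closed and proper. No such operator exists on a compact group (Remark \ref{rem:positive}). We know of no previous answer for any infinite nonabelian compact group, not even for $O(2)$ or $\T\times S_3$.

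In this paper we show that Theorem \ref{HP} essentially characterizes commutativity. Our main result, Theorem \ref{main}, states that \emph{an infinite compact group satisfies the Host--Parreau theorem if and only if it is abelian}, provided it does not belong to a class of profinite groups that we call exceptional (Definition \ref{def:exc}). The characterization is complete for compact groups that are not totally disconnected, hence for connected groups and Lie groups, and for virtually solvable compact groups. The exceptional groups are left open. In the nonabelian cases we find a measure $\mu$ for which $\mu*L_1(G)$ is closed but is not even complemented as a Banach subspace.

The main step is a result on abelian groups, Theorem \ref{pairs}. Theorem \ref{HP} implies that a convolution operator that is bounded below is invertible. We prove that the corresponding statement for two operators is false on every nondiscrete locally compact abelian group $A$. There are probability measures $\nu,\omega$ with
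\[
\norm{f}_1\le 2\norm{f-\nu*f}_1+\norm{\omega*f}_1\qquad (f\in L_1(A))
\]
for which the equation $\sigma_1*(\delta_0-\nu)+\sigma_2*\omega=\delta_0$ has no solution in $M(A)$. For $A=\T$ this gives a translation invariant copy of $L_1(\T)$ in $L_1(\T)\oplus L_1(\T)$ that is not complemented. The existence of uncomplemented copies of $L_1$ in $L_1$ is a theorem of Bourgain \cite{Bou}, whose construction also uses product measures. What matters for our purpose is that two convolution operators suffice.

The method comes from information theory. K\"orner and Marton \cite{KM} introduced the \emph{less noisy} order between channels, which is strictly weaker than factorization of one channel through the other. This order is stable under products, see \cite{PW}, and can be expressed by a quadratic inequality \cite{MP}. We use a dual form of that inequality, and we prove the few facts about it that we need. The new ingredient is a pair in which $\omega$ is less noisy than $\nu$, while \emph{every} power of $\nu$ is singular to \emph{every} multiple of $\omega$.

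Section 2 contains the preliminaries. Section 3 introduces the comparison between discrete measures, and Section 4 uses it to construct $\nu$ and $\omega$. In Section 5 we combine the two measures into a single measure on a nonabelian group and prove the characterization.

\section{Preliminaries}

We fix here the notation and list the standard results that will be used.

\subsection{Convolution operators}
Let $G$ be a locally compact group with identity $e$ and left Haar measure $\m_G$, normalized if $G$ is compact. The algebra $M(G)$ of bounded regular complex measures carries the involution $\mu^*(B)=\overline{\mu(B^{-1})}$. We write $\mu^n$ for convolution powers, $\mu_{[n]}=(\mu+\dots+\mu^n)/n$, and $\lambda_p(\mu)$ for left convolution by $\mu$ on $L_p(G)$.

\begin{theorem}[Wendel \cite{Wen}]\label{wendel}
Every bounded operator on $L_1(G)$ that commutes with right translations equals $\lambda_1(\sigma)$ for some $\sigma\in M(G)$.
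\end{theorem}

We also use Rudin's averaging argument \cite{Rud}. If a compact group acts strongly continuously by isometries on a Banach space, then every complemented invariant subspace is the range of a projection that commutes with the action.

If $H$ is a closed subgroup of $G$, we regard $M(H)$ as a subalgebra of $M(G)$. Restriction of measures to $H$ satisfies
\begin{equation}\label{eq:restr}
(\sigma*\mu)|_H=(\sigma|_H)*\mu\qquad(\sigma\in M(G),\ \mu\in M(H)).
\end{equation}
Suppose that $H$ is compact. For $f$ continuous with compact support, put $f_x(h)=f(hx)$, $h\in H$. Since $(\mu*f)(hx)=(\mu*f_x)(h)$, Fubini's theorem gives
\begin{equation}\label{eq:slices}
\norm{\mu*f}_{L_1(G)}=\int_G\norm{\mu*f_x}_{L_1(H)}\,d\m_G(x)\qquad(\mu\in M(H)).
\end{equation}

If $N$ is a compact normal subgroup, then $\m_N$ is a central idempotent of $M(G)$. The quotient map identifies $\m_N*M(G)$ with $M(G/N)$ and $\m_N*L_1(G)$ with $L_1(G/N)$, isometrically. The measure in $\m_N*M(G)$ that corresponds to $\mu\in M(G/N)$ is called the \emph{lift} of $\mu$.

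\subsection{Compact groups}
The next theorem will be needed only for profinite groups.

\begin{theorem}[Zelmanov \cite{Zel}]\label{zel}
Every infinite compact group contains an infinite abelian subgroup.
\end{theorem}

The centre of $G$ is denoted by $Z(G)$. A compact group is \emph{virtually abelian} (respectively, \emph{virtually solvable}) if it has an open abelian (respectively, solvable) subgroup, which can then be taken normal. A profinite group is \emph{just infinite} if it is infinite and all its nontrivial closed normal subgroups are open. The abelian ones are the groups $\Z_p$ of $p$-adic integers.

\begin{definition}\label{def:exc}
An infinite nonabelian compact group is \emph{exceptional} if it is profinite and, for each of its infinite nonabelian closed subgroups $H$, the quotient $H/Z(H)$ is just infinite and is not virtually abelian.
\end{definition}

A virtually solvable just infinite group is virtually abelian: consider the last nontrivial term of the closed derived series of an open normal solvable subgroup. So an exceptional group has no closed subgroup that is infinite, nonabelian and virtually solvable.

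\section{A comparison between discrete probability measures}

In this section and the next, $A$ is a locally compact abelian group, written additively. For a discrete measure $\pi\in M(A)$ and a bounded function $\psi\colon A\to\C$, put
\[
T_\pi\psi(x)=\sum_y \pi(\{y\})\,\psi(x+y).
\]
These operators commute with each other, and $T_{\pi*\pi'}=T_\pi T_{\pi'}$. If $\psi$ is Borel and $g\in L_1(A)$, then $\int(\pi*g)\psi\,d\m_A=\int g\,T_\pi\psi\,d\m_A$.

\begin{definition}
Let $\nu$ and $\omega$ be discrete probability measures on $A$. We write $\nu\preceq\omega$ if there is a discrete measure $\pi\in M(A)$ such that $\nu=\pi*\omega$ and
\begin{equation}\label{eq:order}
T_\omega\big(|T_\pi\psi|^2\big)\le T_\nu\big(|\psi|^2\big)\qquad\text{for every bounded }\psi\colon A\to\C.
\end{equation}
\end{definition}

Inequality \eqref{eq:order} is automatic when $\pi$ is positive. We are interested in signed $\pi$, and the point of the next lemma is that $\norm{\pi}$ plays no role in it.

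\begin{lemma}\label{order}
Let all measures below be discrete probability measures on $A$.
\begin{enumerate}
\item If $\nu_1\preceq\omega_1$ and $\nu_2\preceq\omega_2$, then $\nu_1*\nu_2\preceq\omega_1*\omega_2$.
\item If $\nu\preceq\omega$, then $\norm{\nu*f}_1^2\le\norm{\omega*f}_1\norm{f}_1$ for every $f\in L_1(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi_1,\pi_2$ correspond to the two pairs in (1). Since $T_{\omega_2}$ and $T_{\nu_1}$ are positive and commute,
\begin{align*}
T_{\omega_2}T_{\omega_1}\big(|T_{\pi_1}T_{\pi_2}\psi|^2\big)
&\le T_{\omega_2}T_{\nu_1}\big(|T_{\pi_2}\psi|^2\big)\\
&=T_{\nu_1}T_{\omega_2}\big(|T_{\pi_2}\psi|^2\big)\le T_{\nu_1}T_{\nu_2}\big(|\psi|^2\big).
\end{align*}
This proves (1). For (2), let $\psi$ be a Borel function with $|\psi|\le1$. The Cauchy--Schwarz inequality and the bound $|\omega*f|\le\omega*|f|$ give
\begin{align*}
\Big|\int(\nu*f)\psi\,d\m_A\Big|^2&=\Big|\int(\omega*f)\,T_\pi\psi\,d\m_A\Big|^2\\
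&\le\norm{\omega*f}_1\int(\omega*|f|)\,|T_\pi\psi|^2\,d\m_A\\
&=\norm{\omega*f}_1\int|f|\;T_\omega\big(|T_\pi\psi|^2\big)\,d\m_A\le\norm{\omega*f}_1\norm{f}_1.
\end{align*}
Now take the supremum over $\psi$.
\end{proof}

We next construct our basic pair. For $a\in A$, consider the probability measures
\[
\omega_a=\tfrac23\delta_0+\tfrac13\delta_a,\qquad \rho_a=\sum_{j\ge0}2^{-j-1}\delta_{ja}.
\]
The first one is invertible, with $\omega_a^{-1}=\frac32\sum_{j\ge0}(-\frac12)^j\delta_{ja}$, and so $|\omega_a^{-1}|\le3\rho_a$. We will add to $\omega_a^2$ an arbitrary perturbation of mass $\eps$. The comparison with $\omega_a$ can then be restored by a smoothing term whose mass is only of order $\eps^2$.

\begin{proposition}\label{basic}
Let $a\in A$, let $u$ be a discrete probability measure on $A$ and let $0<\eps\le1/32$. Put $\eta=32\eps^2$ and
\begin{equation}\label{eq:nua}
\nu_a=(1-\eps-\eta)\,\omega_a^2+\eps\,u+\eta\;u*\rho_a*\omega_a .
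\end{equation}
Then $\nu_a\preceq\omega_a$.
\end{proposition}

\begin{proof}
We drop the subscript $a$ and set $\alpha=1-\eps-\eta$. Then $\nu=\pi*\omega$, where
\[
\pi=\alpha\omega+\pi',\qquad \pi'=u*(\eps\,\omega^{-1}+\eta\rho).
\]
Since $\eta\le\eps$, we have $|\pi'|\le4\eps\,u*\rho$.

For a probability measure $\sigma$, let $\Var_\sigma(\psi)=\min_{c\in\C}\int|\psi-c|^2\,d\sigma$. This quantity is concave in $\sigma$, and its square root is a seminorm in $\psi$. After translating $\psi$, it is enough to check \eqref{eq:order} at the point $0$. As $\int T_\pi\psi\,d\omega=\int\psi\,d\nu$, what we have to prove is that
\[
\Var_\omega(T_\pi\psi)\le\Var_\nu(\psi).
\]

Let $X,X'$ be independent random variables with law $\omega$. The centred functions of $X$ are orthogonal to the centred functions of $X'$. Projecting $\psi(X+X')$ onto these two spaces, we obtain from Bessel's inequality that
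\begin{equation}\label{eq:var1}
\Var_\omega(T_\omega\psi)\le\tfrac12\Var_{\omega^2}(\psi).
\end{equation}
On the other hand, the triangle inequality and concavity yield
\begin{equation}\label{eq:var2}
\begin{split}
\Var_\omega(T_{\pi'}\psi)&\le\Big(4\eps\int\Var_{\delta_y*\omega}(\psi)^{1/2}\,d(u*\rho)(y)\Big)^2\\
&\le16\eps^2\Var_{u*\rho*\omega}(\psi).
\end{split}
\end{equation}
From \eqref{eq:var1} and \eqref{eq:var2} we get
\begin{align*}
\Var_\omega(T_\pi\psi)&\le2\alpha^2\Var_\omega(T_\omega\psi)+2\Var_\omega(T_{\pi'}\psi)\\
&\le\alpha\Var_{\omega^2}(\psi)+\eta\Var_{u*\rho*\omega}(\psi).
\end{align*}
By \eqref{eq:nua} and concavity, the last expression is at most $\Var_\nu(\psi)$.
\end{proof}

\section{Pairs of measures on abelian groups}

We now take infinite convolutions of the pairs in Proposition \ref{basic}. With Section 5 in mind, we make all measures invariant under a given finite group $\Phi$ of topological automorphisms of $A$.

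\subsection{Separating one power of $\nu$ from the translates of $\omega$}
The idea is to find a point that a power of $\nu_a$ can only approach by using $u$ at every step. Near that point the smoothing term is negligible, so the mass is more concentrated than convolution by $\omega_a$ would allow.

\begin{lemma}\label{step}
Let $A$ be nondiscrete and metrizable, and let $k\in\N$. There is $c_k>0$ with the following property. For every neighbourhood $O$ of $0$ and every $\gamma>0$, there are $\Phi$-invariant discrete probability measures $\nu\preceq\omega$ and a function $h\colon A\to[-2,1]$ such that:
\begin{enumerate}
\item $\omega$ is supported by a finite subset of $O$, and $\nu(O)>1-\gamma$.
\item $T_\omega h\le0$ everywhere on $A$.
\item $\int h\,d\nu^k\ge c_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=|\Phi|$ and $m=kr$. Choose $M\in\N$ so large that $q=rmM$ satisfies $(1+q)^{m-1}<M^m$. Choose $\eps>0$ with $(1+32\eps)^m\le5/4$, and define $c_k=\frac14(\eps/q)^m$. These numbers do not depend on $O$ or $\gamma$.

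Let $O'$ be a $\Phi$-invariant open neighbourhood of $0$ whose $r$-fold sum lies in $O$. Since $O'$ is infinite, it has subsets $Y_1,\dots,Y_m$ of cardinality $M$ with $|Y_1+\dots+Y_m|=M^m$. Indeed, the points of $Y_i$ can be chosen one at a time so that the corresponding translates of $Y_1+\dots+Y_{i-1}$ are disjoint. Let $Y$ be the union of the $\Phi$-orbits of all these points, so that $|Y|\le q$. At most $(1+q)^{m-1}$ points are sums of fewer than $m$ elements of $Y$, the empty sum included. Hence there is $y\in A$ that is a sum of $m$ elements of $Y$, but not of fewer. Let $u$ be the uniform probability measure on $Y$, and put $p=u^m(\{y\})\ge q^{-m}$.

We use this $u$ and this $\eps$ in \eqref{eq:nua}. For $a\ne0$, let $\nu^{(a)}$ be the convolution of the $r$ measures $\nu_{\phi(a)}$, $\phi\in\Phi$, and let $\omega^{(a)}$ be the convolution of the measures $\omega_{\phi(a)}$. Both are $\Phi$-invariant, and $\nu^{(a)}\preceq\omega^{(a)}$ by Proposition \ref{basic} and Lemma \ref{order}. Define
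\[
h_a=\one_{\{y\}}-2\cdot\one_{\{y-a,\,y+a\}}.
\]
The function $T_{\omega_a}h_a(x)=\frac23h_a(x)+\frac13h_a(x+a)$ equals $0$ at $y$, equals $-1$ at $y-a$, and is nonpositive elsewhere. Therefore $T_{\omega^{(a)}}h_a\le0$, and (2) holds for every $a\neq0$.

As $a\to0$, the measures $\omega_a$ and $\rho_a$ converge weakly to $\delta_0$. So $\nu^{(a)}$ converges weakly to $((1-\beta)\delta_0+\beta u)^r$, where $\beta=\eps+\eta=\eps(1+32\eps)$. This limit is supported in the interior of $O$, and (1) follows for small $a$.

The weak limit of $(\nu^{(a)})^k$ is $((1-\beta)\delta_0+\beta u)^m$. It has finite support and, by the choice of $y$, its mass at $y$ is exactly $\beta^mp$. Let $B$ be a closed neighbourhood of $y$ containing no other point of that support. Then
\[
\limsup_{a\to0}\,(\nu^{(a)})^k(B)\le\beta^mp .
\]
We also have $(\nu^{(a)})^k\ge\eps^mu^m$ for all $a$, and $h_a\ge3\cdot\one_{\{y\}}-2\cdot\one_B$ for small $a$. Consequently,
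\[
\liminf_{a\to0}\int h_a\,d(\nu^{(a)})^k\ge\eps^mp\,\big(3-2(1+32\eps)^m\big)\ge\tfrac12\eps^mp\ge2c_k .
\]
Thus (3) also holds once $a\ne0$ is small enough.
\end{proof}

\subsection{Separating all powers}
Because $c_k$ does not depend on the scale, the law of large numbers turns the small gap in Lemma \ref{step} into singularity.

\begin{theorem}\label{construction}
Let $A$ be a nondiscrete locally compact abelian group, $\Phi$ a finite group of topological automorphisms of $A$, and $O$ a neighbourhood of $0$. There are $\Phi$-invariant probability measures $\nu,\omega\in M(A)$ and a Borel set $E\subseteq A$ such that:
\begin{enumerate}
\item $\norm{\nu*f}_1^2\le\norm{\omega*f}_1\norm{f}_1$ for every $f\in L_1(A)$.
\item $\nu^k(E)=1$ for every $k\ge1$, while $\omega(E-x)=0$ for every $x\in A$.
\item $\nu(O)>1/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first reduce to the metrizable case. Take compact, symmetric, $\Phi$-invariant neighbourhoods $O_n$ of $0$ with $O_1+O_1\subseteq O$, $O_{n+1}+O_{n+1}\subseteq O_n$ and $\m_A(O_n)\to0$. Their intersection $K$ is a $\Phi$-invariant compact subgroup, and $A/K$ is metrizable and nondiscrete. Suppose the theorem is proved for $A/K$ and the image of $O_1$. Then the lifts of the two measures and the preimage of the set have the required properties on $A$; for (1), apply the inequality on $A/K$ to $\m_K*f$.

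Assume then that $A$ has a translation invariant metric, necessarily complete. We write $|x|$ for the distance from $x$ to $0$. Let $(k_n)$ be a sequence in which each positive integer occurs infinitely often, and choose $t_1>0$ with $\{|x|\le2t_1\}\subseteq O$.

Given $t_n$, apply Lemma \ref{step} with $k=k_n$, the neighbourhood $\{|x|\le t_n/n\}$ and $\gamma=4^{-n}/n$. We obtain $\nu_n$, $\omega_n$ and $h_n$. As the measures are discrete, there is a finite set $D_n\subseteq\{|x|\le t_n\}$ such that
\begin{equation}\label{eq:Dn}
\supp\omega_n\subseteq D_n,\qquad \nu_n^j(D_n)>1-4^{-n}\quad(1\le j\le n).
\end{equation}
Put $F_n=D_n+D_n-D_n-D_n$. Choose $0<t_{n+1}\le t_n/2$ so that $8t_{n+1}<|x|$ for every nonzero $x\in F_n$. This choice ensures that
\begin{equation}\label{eq:digits}
\text{if $x_n\in F_n$ for $n\ge N$ and }\sum_{n\ge N}x_n=0,\text{ then all $x_n$ vanish.}
\end{equation}
Indeed, the first nonzero term would satisfy $|x_n|\le\sum_{j>n}4t_j\le8t_{n+1}$.

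Let $(X_n)$ and $(W_n)$ be sequences of independent random variables with laws $\nu_n$ and $\omega_n$. By \eqref{eq:Dn} and the Borel--Cantelli lemma, the series $\sum X_n$ and $\sum W_n$ converge almost surely. Let $\nu$ and $\omega$ be the laws of their sums. These measures are $\Phi$-invariant, and $\nu(O)\ge1-\sum_n4^{-n}=2/3$. For $f\in L_1(A)$, continuity of translation shows that $\nu_1*\dots*\nu_n*f\to\nu*f$ and $\omega_1*\dots*\omega_n*f\to\omega*f$ in norm. So (1) follows from Lemma \ref{order}.

It remains to prove (2). Fix $k$ and $N$, and let $n_1<n_2<\cdots$ be the indices $n\ge N$ with $k_n=k$. Define
\[
E_{k,N}=\Big\{\sum_{n\ge N}d_n\ :\ d_n\in D_n,\quad\liminf_{i\to\infty}\frac1i\sum_{j=1}^ih_{n_j}(d_{n_j})>0\Big\}.
\]
Summation is continuous on the compact space $\prod_{n\ge N}D_n$, and it is injective by \eqref{eq:digits}. Hence $E_{k,N}$ is a Borel set. Let $\Gamma$ be a countable subgroup carrying all the $\nu_n$ and $\omega_n$, and put
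\[
E=\bigcup_{k,N\ge1}(\Gamma+E_{k,N}).
\]

The measure $\nu^k$ is the law of $\sum Z_n$, where the $Z_n$ are independent with laws $\nu_n^k$. Almost surely, $Z_n\in D_n$ for all large $n$. The variables $h_n(Z_n)$ with $k_n=k$ are independent, uniformly bounded, and have means at least $c_k$. The strong law of large numbers therefore gives $\nu^k(E)=1$.

To prove that every translate of $E$ is $\omega$-null, we use that $\sum_{n<N}W_n$ lies in the countable group $\Gamma$. It is thus enough to show that, for fixed $x$, $k$ and $N$, the event
\begin{equation}\label{eq:event}
x+\sum_{n\ge N}W_n\in E_{k,N}
\end{equation}
has probability $0$. If it is nonempty, fix one identity $x+\sum_{n\ge N}w_n'=\sum_{n\ge N}d_n'$ with $w'_n,d'_n\in D_n$, and put $x_n=d_n'-w_n'$. In any other identity $x+\sum_{n\ge N}w_n=\sum_{n\ge N}d_n$ of the same kind, \eqref{eq:digits} forces $d_n=x_n+w_n$. So \eqref{eq:event} implies that
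\[
\liminf_{i\to\infty}\frac1i\sum_{j=1}^ih_{n_j}(x_{n_j}+W_{n_j})>0 .
\]
But the variables $h_n(x_n+W_n)$ are independent and uniformly bounded, with means $T_{\omega_n}h_n(x_n)\le0$. By the strong law, the last inequality has probability $0$.
\end{proof}

\subsection{The Host--Parreau theorem fails for pairs}
We can now prove the result on abelian groups announced in the Introduction.

\begin{theorem}\label{pairs}
Let $A$ be a nondiscrete locally compact abelian group. There are symmetric probability measures $\nu,\omega\in M(A)$ for which the following assertions hold:
\begin{enumerate}
\item $\norm{f}_1\le2\norm{f-\nu*f}_1+\norm{\omega*f}_1$ for every $f\in L_1(A)$.
\item $\delta_0-\nu$ and $\omega$ generate a proper ideal of $M(A)$.
\item The translation invariant space $X=\{(f-\nu*f,\ \omega*f):f\in L_1(A)\}$ is closed in $L_1(A)\oplus L_1(A)$ and is isomorphic to $L_1(A)$. If $A$ is compact, $X$ is not complemented.
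\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem \ref{construction} with $\Phi=\{\pm\mathrm{id}\}$. We have
\[
\norm{f}_1\le\norm{f-\nu*f}_1+\norm{\nu*f}_1\le\norm{f-\nu*f}_1+\tfrac12\norm{\omega*f}_1+\tfrac12\norm{f}_1,
\]
which is (1).

Suppose that $\delta_0=\sigma_1*(\delta_0-\nu)+\sigma_2*\omega$. Convolve this identity with the Ces\`aro mean $\nu_{[n]}$ and evaluate it on $E$. Every multiple of $\omega$ vanishes on $E$, so
\[
1=\nu_{[n]}(E)\le\norm{\sigma_1}\,\norm{(\delta_0-\nu)*\nu_{[n]}}\le\frac{2\norm{\sigma_1}}{n}.
\]
This is false for large $n$, and (2) follows.

By (1), the operator $Sf=(f-\nu*f,\omega*f)$ is an isomorphism onto $X$. If $A$ is compact and $X$ is complemented, averaging provides a projection $P$ onto $X$ that commutes with translations. By Theorem \ref{wendel}, there are $\sigma_1,\sigma_2\in M(A)$ with $S^{-1}P(f_1,f_2)=\sigma_1*f_1+\sigma_2*f_2$. The identity $S^{-1}PS=I$ then contradicts (2).
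\end{proof}

\begin{remark}
By Theorem \ref{HP}, every noninvertible element of $M(A)$ is a topological divisor of zero. The inequality in (1) extends from $L_1(A)$ to $M(A)$ by means of an approximate identity. Hence, for nondiscrete $A$, some maximal ideal of $M(A)$ does not consist of \emph{joint} topological divisors of zero. By M\"uller's theorem \cite{Mul}, such an ideal is removable: it generates the unit ideal in some commutative Banach algebra extending $M(A)$.
\end{remark}

\section{Characterization of the compact groups that satisfy the Host--Parreau theorem}

On a nonabelian group, a single measure can act as a column with two entries. The following definition records what we shall obtain in this way.

\begin{definition}
An \emph{obstruction} on a locally compact group $G$ is a pair $(\mu,\theta)$ of measures in $M(G)$ such that:
\begin{itemize}
\item[(i)] $\theta*\theta=\theta$ and $\mu*\theta=\mu$.
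\item[(ii)] There is $C>0$ with $\norm{\theta*f}_1\le C\norm{\mu*f}_1$ for all $f\in L_1(G)$.
\item[(iii)] $\theta\notin M(G)*\mu$.
\end{itemize}
\end{definition}

\subsection{Reduction to subgroups and quotients}
We check first that an obstruction is a counterexample to Theorem \ref{HP}, and then that it can be transferred to larger groups.

\begin{lemma}\label{obs}
Let $(\mu,\theta)$ be an obstruction on $G$. Then $\mu*L_1(G)$ is closed, and no $\sigma\in M(G)$ satisfies $\mu*\sigma*\mu=\mu$. If $G$ is compact, $\mu*L_1(G)$ is not complemented in $L_1(G)$.
\end{lemma}

\begin{proof}
By (i), $\mu*L_1(G)$ is the image of the closed subspace $\theta*L_1(G)$. By (ii), $\lambda_1(\mu)$ is bounded below on that subspace. So its range is closed.

If $\mu*(\sigma*\mu-\delta_e)=0$, then (ii) gives $\theta*(\sigma*\mu-\delta_e)=0$, against (iii).

Finally, let $G$ be compact and suppose that $\mu*L_1(G)$ is complemented. There is then a projection $P$ onto it that commutes with right translations. By (ii), the formula $S(\mu*f)=\theta*f$ defines a bounded operator on $\mu*L_1(G)$, which also commutes with them. Theorem \ref{wendel} gives $SP=\lambda_1(\sigma)$ for some $\sigma$. Thus $\sigma*\mu=\theta$, again contradicting (iii).
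\end{proof}

\begin{lemma}\label{transfer}
Let $G$ be a locally compact group.
\begin{enumerate}
\item An obstruction on a compact subgroup of $G$ is an obstruction on $G$.
\item If $N$ is a compact normal subgroup, the lift of an obstruction on $G/N$ is an obstruction on $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), condition (ii) is preserved by \eqref{eq:slices} and condition (iii) by \eqref{eq:restr}. In (2), condition (ii) follows on applying the inequality for $G/N$ to $\m_N*f$. Condition (iii) holds because an identity $\theta=\sigma*\mu$ on $G$ would project to one on $G/N$.
\end{proof}

\subsection{From two measures to one}
In the next proposition $\theta$ and $v$ play the part of the matrix units $e_{11}$ and $e_{21}$.

\begin{proposition}\label{column}
Let $G$ be a compact group and let $L$ be an infinite, closed, virtually abelian subgroup. Suppose that $\theta,v\in M(G)$ are finitely supported, that
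\[
\theta=\theta^*=\theta*\theta,\qquad v*\theta=v\ne0,\qquad\theta*v=0,
\]
and that $\theta$ and $v^**v$ are supported in $L$. Then there is $\mu\in M(G)$ such that $(\mu,\theta)$ is an obstruction. If $\theta$ and $v$ are real, so is $\mu$.
\end{proposition}

\begin{proof}
Put $\tau=v^**v$. Then $\tau=\tau^*=\theta*\tau=\tau*\theta$, and $\tau\ne0$ because $\tau(\{e\})=\sum_x|v(\{x\})|^2$. Let $A$ be an open normal abelian subgroup of $L$, and let $\Phi$ be the finite group of automorphisms of $A$ induced by conjugation in $L$. Choose an open neighbourhood $O$ of $e$ in $A$ such that the sets $xO$, $x\in\supp\tau$, are disjoint.

Let $\nu$, $\omega$ and $E$ be given by Theorem \ref{construction}. The measures $\nu$, $\nu^*$ and $\omega$ are central in $M(L)$. By \eqref{eq:slices} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:onG}
\norm{\nu*f}_1^2\le\norm{\omega*f}_1\norm{f}_1\qquad(f\in L_1(G)).
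\end{equation}

Set $\xi=\tau*\nu$. The choice of $O$ gives $\norm{\xi}\ge(2\nu(O)-1)\norm{\tau}>0$. As $\lambda_2(\xi)$ is a nonzero normal operator, $\xi$ has positive spectral radius in $M(L)$.

Let $J$ be the closure of $M(L)*\omega$, a two-sided ideal of $M(L)$. Every left translate of $E$ is $\omega$-null, since it is either disjoint from $A$ or a translate within $A$. It follows that every left translate of $E$ is null for every measure in $J$. On the other hand, $\xi^k=\tau^k*\nu^k$ is concentrated on finitely many such translates. Hence $\norm{\xi^k+J}=\norm{\xi^k}$ for all $k\ge1$, and $\xi+J$ has positive spectral radius in $M(L)/J$. Let $z\ne0$ be a point of maximal modulus in its spectrum. Since $z$ lies on the boundary of that spectrum,
\begin{equation}\label{eq:noleft}
z\delta_e-\xi\ \text{ has no left inverse in $M(L)$ modulo }J.
\end{equation}

We define
\[
\zeta=(\bar z\theta-\xi)*(z\theta-\xi)=|z|^2\theta-(z+\bar z)\xi+\xi^2,\qquad\mu=\zeta+v*\omega .
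\]
Clearly $\mu*\theta=\mu$, and $\mu$ is real if $\theta$ and $v$ are. From $\theta*v=0=v^**\theta$ we obtain
\[
\theta*\mu=\zeta,\qquad v^**\mu=\omega*\tau .
\]
Let $f\in L_1(G)$ and $g=\theta*f$, so that $\mu*g=\mu*f$. Applying \eqref{eq:onG} to $\tau*g$ gives
\[
\norm{\xi*g}_1^2\le\norm{v}\,\norm{\tau}\,\norm{\mu*g}_1\norm{g}_1 .
\]
Therefore, for a constant $C'$ independent of $g$,
\begin{align*}
|z|^2\norm{g}_1&\le\norm{\zeta*g}_1+(2|z|+\norm{\xi})\norm{\xi*g}_1\\
&\le\norm{\theta}\,\norm{\mu*g}_1+C'\norm{\mu*g}_1^{1/2}\norm{g}_1^{1/2}.
\end{align*}
This implies condition (ii).

Suppose finally that $\theta=\sigma*\mu=\sigma*\zeta+(\sigma*v)*\omega$ for some $\sigma\in M(G)$. Restricting to $L$ by \eqref{eq:restr}, we find $\sigma_1\in M(L)$ such that $\theta-\sigma_1*(z\theta-\xi)\in J$. Then $\sigma_1*\theta+z^{-1}(\delta_e-\theta)$ is a left inverse of $z\delta_e-\xi$ modulo $J$. This contradicts \eqref{eq:noleft} and proves (iii).
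\end{proof}

\begin{corollary}\label{criteria}
An infinite compact group $G$ has an obstruction in each of the following cases:
\begin{itemize}
\item[(a)] $G$ is virtually abelian and has a noncentral element of finite order.
\item[(b)] $G$ is profinite and has a noncentral closed normal subgroup of infinite index.
\end{itemize}
\end{corollary}

\begin{proof}
Let $s$ be an element as in (a). The measure $\delta_s$ is a linear combination of the self-adjoint idempotents $\chi\,\m_{\langle s\rangle}$, where $\chi$ runs over the characters of $\langle s\rangle$. So one of these, say $\theta$, fails to commute with some point mass. If $(\delta_e-\theta)*\delta_x*\theta$ vanished for all $x\in G$, taking adjoints would show that $\theta$ commutes with every $\delta_x$. We can therefore choose $x$ with $v=(\delta_e-\theta)*\delta_x*\theta\ne0$, and apply Proposition \ref{column} with $L=G$.

Let now $N$ be a subgroup as in (b). Take an open normal subgroup $U$ that omits some commutator $[x,y]$ with $x\in G$ and $y\in N$. By Lemma \ref{transfer} we may replace $G$ by $G/(N\cap U)$, and so assume that $N$ is finite. The centralizer of $N$ is then open. By Theorem \ref{zel}, it contains an infinite closed abelian subgroup $A$. The group $L=NA$ is virtually abelian.

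If $N$ is not abelian, (a) applies to $L$, and we conclude by Lemma \ref{transfer}. If $N$ is abelian, conjugation by some $x\in G$ moves some character $\chi$ of $N$. Put $\theta=\chi\,\m_N$ and $v=\delta_x*\theta$. Then $\theta*v=0$ by orthogonality of characters, and $v^**v=\theta$. So Proposition \ref{column} applies.
\end{proof}

\subsection{The characterization}
What is left is group theory.

\begin{proposition}\label{groups}
Every infinite nonabelian compact group that is not exceptional has an obstruction.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the class of infinite nonabelian compact groups with no obstruction. By Lemma \ref{transfer}, $\mathcal C$ contains the infinite nonabelian closed subgroups and quotients of its members. We establish four properties of an arbitrary $G\in\mathcal C$.

\emph{Step 1: $G$ is profinite.} Otherwise the Peter--Weyl theorem gives a finite dimensional representation that is nontrivial both on the identity component $G_0$ and on a commutator. Passing to its image, we may assume that $G$ is a Lie group. Let $L$ be the normalizer in $G$ of a maximal torus $T$. Then $T$ is infinite and is open in $L$. Moreover $L$ is nonabelian: either $G_0=T$ and $L=G$, or the Weyl group of $G_0$ acts nontrivially on $T$. The elements of finite order are dense in every compact Lie group, so one of them is noncentral in $L$. This contradicts Corollary \ref{criteria} (a).

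\emph{Step 2: $Z(G)$ has infinite index.} Suppose not. Then $G$ is virtually abelian, and its elements of finite order are central by Corollary \ref{criteria} (a). By Schur's theorem the derived subgroup $G'$ is finite, and hence it is central. Thus $G$ is nilpotent and is the product of its Sylow subgroups. Choose noncommuting elements $x,y$ of a Sylow $p$-subgroup. The normal subgroup $\overline{\langle x\rangle}\,G'$ is open by Corollary \ref{criteria} (b). So the images of $x$ and $y$ in $G/G'$ generate a $\Z_p$-module of rank at most $1$. After interchanging $x$ and $y$ if necessary, there is $t\in\Z_p$ such that $xy^{-t}$ has finite order modulo $G'$. Then $xy^{-t}$ has finite order in $G$ and is central. Hence $x$ commutes with $y$, a contradiction.

\emph{Step 3: $G/Z(G)$ is just infinite and nonabelian.} It is infinite by Step 2, and then just infinite by Corollary \ref{criteria} (b). If it were abelian it would be procyclic, and $G$ would be abelian.

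\emph{Step 4: $G$ is not virtually abelian.} Suppose that $A$ is an open normal abelian subgroup. By Step 2, some $x\in G$ does not centralize $A$, so $L=A\langle x\rangle$ belongs to $\mathcal C$. By Corollary \ref{criteria} (a), $x$ has infinite order. Let $\phi$ be the automorphism of $A$ induced by $x$, and choose $n\ge1$ with $x^n\in A$. The group $N=\{\phi(a)a^{-1}:a\in A\}$ is closed and normal in $L$, and $L/N$ is abelian. The endomorphism $a\mapsto a\,\phi(a)\cdots\phi^{n-1}(a)$ of $A$ is trivial on $N$ and sends $x^n$ to $x^{n^2}$. Therefore $N$ has infinite index, and it is central in $L$ by Corollary \ref{criteria} (b). But then $L/Z(L)$ is abelian, against Step 3.

Let now $G\in\mathcal C$ and let $H$ be an infinite nonabelian closed subgroup. Then $H\in\mathcal C$. By Step 3, $H/Z(H)$ is just infinite and belongs to $\mathcal C$. By Step 4, it is not virtually abelian. Together with Step 1, this says that $G$ is exceptional.
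\end{proof}

\begin{theorem}\label{main}
Let $G$ be an infinite compact group that is not exceptional. The following are equivalent:
\begin{enumerate}
\item $G$ is abelian.
\item Every $\mu\in M(G)$ with $\mu*L_1(G)$ closed has the form $\theta*\kappa$, with $\theta$ idempotent and $\kappa$ invertible.
\item For every $\mu\in M(G)$ with $\mu*L_1(G)$ closed, there is $\sigma\in M(G)$ such that $\mu*\sigma*\mu=\mu$.
\item Every closed subspace of the form $\mu*L_1(G)$, $\mu\in M(G)$, is complemented in $L_1(G)$.
\end{enumerate}
In particular, these statements are equivalent whenever $G$ is not totally disconnected and whenever $G$ is virtually solvable.
\end{theorem}

\begin{proof}
Theorem \ref{HP} shows that (1) implies (2). If $\mu=\theta*\kappa$, then $\sigma=\kappa^{-1}$ satisfies $\mu*\sigma*\mu=\mu$, so (2) implies (3). Under (3), $\lambda_1(\mu*\sigma)$ is a projection onto $\mu*L_1(G)$, which gives (4). Finally, (4) implies (1) by Proposition \ref{groups} and Lemma \ref{obs}.
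\end{proof}

Proposition \ref{groups} and Lemmas \ref{obs} and \ref{transfer} also have a consequence for noncompact groups.

\begin{corollary}
Statements \textup{(2)} and \textup{(3)} of Theorem \ref{main} fail on every locally compact group that contains an infinite, nonabelian, nonexceptional compact subgroup.
\end{corollary}

\subsection{Probability measures}
On connected groups the counterexample can be the Markov operator of a random walk.

\begin{theorem}\label{prob}
Let $G$ be either $O(2)$ or a nonabelian connected compact group. There is a probability measure $\mu$ on $G$ such that $\mu*L_1(G)$ is closed and is not complemented in $L_1(G)$.
\end{theorem}

\begin{proof}
A nonabelian connected compact group has a Lie quotient containing $SU(2)$ or $SO(3)$. The latter is a quotient of the former and contains $O(2)$. Lifts of probability measures are probability measures. By Lemmas \ref{obs} and \ref{transfer}, it thus suffices to find an obstruction $(\mu,\theta)$ on $G=O(2)$ with $\mu$ positive, and then to normalize $\mu$.

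Let $N$ be the group of rotations of order dividing $3$, which is normal in $G$, and let $D\supseteq N$ be a dihedral subgroup of order $6$. Denote by $x_{ij}$ the entries of a matrix $x\in O(2)$. By Schur orthogonality, the real measures $e_{ij}=\frac13\sum_{x\in D}x_{ij}\delta_x$ are matrix units, with $e_{ij}^*=e_{ji}$ and $\m_N*e_{ij}=0$. Proposition \ref{column}, applied with $L=G$ to $e_{11}$ and $e_{21}$, gives an obstruction $(\mu_0,e_{11})$ with $\mu_0$ real. Since $\m_N$ is central and $\mu_0=\mu_0*e_{11}$, we have $\m_N*\mu_0=0$.

Put $\rho=3\,\m_N*|\mu_0|$ and $\beta=\rho+2\norm{\rho}\,\m_N$. Then $\beta\ge|\mu_0|$, and $\beta$ is invertible in the algebra $\m_N*M(G)$, whose unit is $\m_N$. Define
\[
\mu=\mu_0+\beta\ge0,\qquad\theta=e_{11}+\m_N .
\]
Condition (i) is clear. Condition (ii) follows from the identities $\m_N*\mu=\beta$ and $(\delta_e-\m_N)*\mu=\mu_0$. If $\theta=\sigma*\mu$, convolution by $\delta_e-\m_N$ would give $e_{11}=\sigma*\mu_0$. Hence (iii) holds as well.
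\end{proof}

\begin{remark}\label{rem:positive}
Two special cases of Theorem \ref{HP} do hold on every compact group.
\begin{itemize}
\item[(a)] If $\lambda_1(\mu)$ is injective, it maps each finite dimensional Peter--Weyl component onto itself, and so has dense range. If the range is also closed, $\mu$ is invertible by Theorem \ref{wendel}. A counterexample must therefore have a kernel.
\item[(b)] If the powers of $\mu$ are bounded and $(\delta_e-\mu)*L_1(G)$ is closed, Lin's theorem \cite{Lin} shows that $\mu_{[n]}$ converges in norm to an idempotent $\theta$ and that $\delta_e-\mu+\theta$ is invertible. Then $\delta_e-\mu=(\delta_e-\theta)*(\delta_e-\mu+\theta)$. This covers the measures studied in \cite{GJR}. By Theorem \ref{main}, their factorization is not an instance of a general closed range theorem.
\end{itemize}
\end{remark}

\begin{remark}
The open subgroups of $SL_n(\Z_p)$, $n\ge2$, are not exceptional, because their triangular subgroups are infinite, solvable and nonabelian. Exceptional groups do exist, however. Examples are the torsion-free open subgroups of the group of elements of reduced norm $1$ in the quaternion division algebra over $\Q_p$, whose closed subgroups are all open or procyclic. We do not know whether Theorem \ref{HP} holds on these groups.
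\end{remark}

\end{document}
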